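\documentclass{article}

\usepackage[a4paper,hmargin=3cm,vmargin=3cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{theorem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
{\theorembodyfont{\rmfamily}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
}
\newcommand\fin{\hfill$\Box$\medskip}

\title{Degree Sequences of Series-Parallel Graphs,\\ and Weighted Forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A simple graph is {\em series-parallel}\/ if it has no $K_4$ minor or,
equivalently, if its treewidth is at most~2. We determine all the degree
sequences of such graphs, and also those of the 2-connected ones. The
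criteria are explicit and can be checked in linear time. They extend the
known description of the edge-maximal case, that of 2-trees.

We also show that two neighboring problems admit no efficient criterion
unless ${\rm P}={\rm NP}$. It is NP-complete to decide whether a sequence
is realized by a {\em bipartite}\/ series-parallel graph, whether or not
the two sides are prescribed, and the same holds for stacked
triangulations. In both proofs a count of edges forces every realization
to carry a weighted forest with many components. Consequently, degree
realization by planar graphs of treewidth at most $w$ is decidable in
linear time for $w\le2$ and is NP-complete for every $w\ge3$.
\end{abstract}

\tableofcontents

\section{Introduction}

The following question goes back to Hakimi; it is Problem~35 in the list
of Bondy and Murty~\cite{BM} (1976):
\begin{quote}
Which lists of integers are the lists of vertex degrees of simple planar
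graphs?
\end{quote}
Rao's survey \cite{Rao} (1981) records it as open, together with its
analogues for related families. For the whole planar class there is now
a negative answer. Zhang and Tian \cite{ZT} (2026) proved that the problem
is NP-complete, even for lists of $n$ numbers with the sum $6n-12$. What
remains is to find the subclasses for which a usable answer exists.

For forests the answer is classical. Cacti and their bipartite versions
are treated by Bar-Noy, B\"ohnlein, Peleg, Ran, and Rawitz \cite{Cactus},
where earlier references may be found. The same authors proved
\cite{Sparse} that a graphic list with $n$ entries, $\ell$ of them equal
to~1, has a planar realization if its sum is at most $4n-4-2\ell$.

Forests are the graphs without a $K_3$ minor. The next class consists of
the graphs without a $K_4$ minor, called {\em series-parallel}. Its
edge-maximal members are the 2-trees, which have $n$ vertices and $2n-3$
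edges. Their degree lists were characterized in 2008 by Bose, Dujmovi\'c,
Krizanc, Langerman, Morin, Wood, and Wuhrer \cite{Bose}. As far as we
know, no criterion was available for the series-parallel class as a whole.

\begin{definition}[Realization]
A graph {\em realizes}\/ a list $D=(d_1\ge\ldots\ge d_n)$ of positive
integers if $d_1,\ldots,d_n$ are the degrees of its vertices. We write $2m$
for the sum of $D$, and $n_2$ for the number of entries equal to~2. The
list is {\em even}\/ if all its entries are even. Repetitions are shown by
exponents: $(4^2,2^3)$ means $(4,4,2,2,2)$.
\end{definition}

Our main result is a complete description of the lists realized by
series-parallel graphs. Apart from the expected inequalities, and one
family of exceptions already found in \cite{Bose}, there is a single
obstruction. An even list must satisfy
\begin{equation}\label{eq:even}
2m\,\le\,3\,(n+n_2-3).
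\end{equation}
For a 2-connected realization it must satisfy
\begin{equation}\label{eq:even2}
m\,\le\,n+3n_2-6.
\end{equation}

Section~\ref{sec:prelim} collects the known facts that we need.
In Section~\ref{sec:class} we state and prove the classification:
Theorem~\ref{th:main} deals with lists without 1's, and
Theorem~\ref{th:leaves} with arbitrary lists.

The rest of the paper shows how close this result lies to the limit of
what can be done efficiently. Section~\ref{sec:forests} contains a lemma on
weighted graphs with few edges. In Section~\ref{sec:bip} we deduce from it
that the problem becomes NP-complete when the series-parallel graph is
required to be bipartite. Thus hardness occurs already at treewidth~2.
In Section~\ref{sec:stacked} the same lemma gives NP-hardness for every
class lying between the stacked triangulations and the planar graphs. This
strengthens the theorem of Zhang and Tian quoted above; we do not use their
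reduction. The problem for all bipartite planar graphs is {\em not}\/ solved
here; it is discussed in Section~\ref{sec:further}.

\section{From series-parallel graphs to networks and weights}
\label{sec:prelim}

\subsection{Series-parallel graphs and networks}

All graphs are finite and simple.

\begin{definition}[2-tree]
A {\em 2-tree}\/ is a graph obtained from a triangle by repeatedly adding a
new vertex adjacent to the two ends of an existing edge.
\end{definition}

\begin{definition}[Network]
A {\em network}\/ is a graph with two distinguished vertices, its
{\em terminals}, built by the following rules. A single edge is a network.
The {\em series composition}\/ of two networks identifies a terminal of the
first with a terminal of the second, the two other terminals being kept.
The {\em parallel composition}\/ identifies the terminals in pairs; it is
allowed only if no multiple edge appears. The vertices other than the
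terminals are called {\em inner}.
\end{definition}

The following facts are standard; see \cite{Duffin} and
\cite[Section~7.3]{Diestel}.

\begin{proposition}[Basic properties]\label{prop:basic}
\mbox{}
\begin{itemize}
\item[\rm 1.] A graph with $n\ge3$ vertices is series-parallel if and only
if it is a spanning subgraph of a $2$-tree. It then has at most $2n-3$ edges,
and at least two vertices of degree at most\/~$2$.
\item[\rm 2.] The class is closed under minors, disjoint unions, gluing two
graphs at a vertex, subdividing an edge, and adding a new vertex adjacent
to the two ends of an edge. It contains all outerplanar graphs.
\item[\rm 3.] If $G$ is $2$-connected and series-parallel, and $z$ is a
vertex of degree\/~$2$, then $G-z$ is a network whose terminals are the
neighbors of~$z$.
\end{itemize}
\end{proposition}

\subsection{The two extreme cases}

A {\em caterpillar}\/ is a tree consisting of a path and of leaves attached
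to it.

\begin{lemma}[Forests]\label{lem:forest}
A list of $N$ positive integers with the sum $2N-2-2s$, where $s\ge0$ is an
integer, is realized by a caterpillar together with $s$ isolated edges.
\end{lemma}

\paragraph{Proof.} The list contains at least $2s+2$ ones. Use $2s$ of them
for isolated edges. Arrange the entries greater than~1 along a path and
complete their degrees by leaves. The value of the sum shows that exactly
the remaining ones are needed. If no entry exceeds~1, the caterpillar is a
single edge.
\fin

\begin{definition}[Exceptional list]
The lists $(d^4,2^{2d-5})$ with $d\ge5$ are called {\em exceptional}. All of
them satisfy $m=2n-3$.
\end{definition}

\begin{theorem}[2-trees, Bose et al.\ \cite{Bose}]\label{th:bose}
A list is realized by a $2$-tree if and only if $m=2n-3$, $d_1\le n-1$,
$d_n=2$, $n_2\ge2$, the list is not exceptional, and, in case it is even,
$n_2\ge n/3+1$.
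\end{theorem}

\subsection{Weighted graphs}

Several paths of length~2 between the same two vertices are conveniently
recorded as one edge carrying a number. We take this bookkeeping from
Pakovich and Zvonkin \cite{PZ}, who apply it to multiple edges of plane maps.

\begin{definition}[Weighted graph]
In a {\em weighted graph}\/ $W$ every edge carries a positive integer, its
{\em weight}. We denote by $\deg_Wv$ the total weight of the edges at~$v$.
\end{definition}

If the vertices of a weighted tree are properly colored black and white,
then the black degrees and the white degrees have the same sum. This is
the property of weighted trees on which both hardness proofs rest.

\section{Classification of series-parallel lists}
\label{sec:class}

\subsection{Statement of the results}

\begin{theorem}[Lists without 1's]\label{th:main}
Let $D$ be a list with an even sum $2m$ and with $d_n\ge2$. It is realized
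by a series-parallel graph if and only if
\begin{itemize}
\item[\rm (a)] $m\le2n-3$, $n_2\ge2$, and $D$ is not exceptional;
\item[\rm (b)] $d_1\le n-1$;
\item[\rm (c)] if $D$ is even, then \eqref{eq:even} holds.
\end{itemize}
It is realized by a $2$-connected series-parallel graph if and only if it
satisfies\/ {\rm (a)} and
\begin{itemize}
\item[\rm (b$'$)] $d_1\le m-n+2$;
\item[\rm (c$'$)] if $D$ is even, then \eqref{eq:even2} holds.
\end{itemize}
\end{theorem}

Now let $D$ be any list of positive integers with an even sum. Let $\ell$ be
the number of its 1's, let $d_1\ge\ldots\ge d_k\ge2$ be its other entries,
and put
$$
q\,=\,d_1+\ldots+d_k-\ell .
$$
The number $q$ is even. For $k\ge3$ define the {\em trimmed list}
$$
D^*=\bigl(\min(d_1,k-1),\,\ldots,\,\min(d_{k-2},k-1),\,2,\,2\bigr),
$$
and denote its sum by $q^*$.

\begin{theorem}[Arbitrary lists]\label{th:leaves}
For $k\le2$, the list $D$ is realized by a series-parallel graph if and only
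if $q\le k(k-1)$. For $k\ge3$, it is so realized if and only if $q\le4k-6$
and one of the following holds:
\begin{itemize}
\item $q<q^*$;
\item $q=q^*$, and $D^*$ satisfies conditions\/ {\rm (a), (b), (c)} of\/
{\rm Theorem~\ref{th:main}}.
\end{itemize}
\end{theorem}

All these conditions can be tested in $O(n)$ arithmetic operations.

\begin{example}[Fours and twos]
The list $(4^t,2^4)$ has a series-parallel realization exactly when $t\le7$,
and a 2-connected one exactly when $t\le6$ and $t\ne1$. In contrast,
$(4^t,3^2,2^2)$ has a 2-connected series-parallel realization for every~$t$.
\end{example}

\subsection{Necessity: graphs with even degrees}

Condition (a) follows from Proposition~\ref{prop:basic} and
Theorem~\ref{th:bose}, since a series-parallel graph with $2n-3$ edges is a
2-tree. Condition (b) is obvious. Deleting a vertex from a 2-connected graph
leaves a connected graph, so that $m-d_1\ge n-2$; this is (b$'$). It remains
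to prove \eqref{eq:even} and \eqref{eq:even2}.

Consider a network $N$ all of whose inner vertices have even degree. The
degrees of its terminals have the same parity, and we call $N$ {\em odd}\/
or {\em even}\/ accordingly. Let $c(N)$ be the number of edges minus the
number of inner vertices, and let $p(N)$ be the number of inner vertices of
degree~2.

\begin{lemma}[Bound for networks]\label{lem:network}
If such a network is not a single edge, then
$$
c\,\le\,\begin{cases}
3p-2 & \mbox{if it is odd},\\
3p-1 & \mbox{if it is even},\\
3p-3 & \mbox{if it is even and its terminals are not adjacent}.
\end{cases}
$$
\end{lemma}

\paragraph{Proof.} We use induction on the number of edges. Note that the
terminals of a series composition are never adjacent.

If the terminals of $N$ are adjacent, then $N$ is the parallel composition
of an edge and of a network $N'$ with non-adjacent terminals. The parities
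of $N$ and $N'$ are opposite, $c(N)=c(N')+1$, and $p(N)=p(N')$. The third
bound for $N'$ gives the first one for $N$, and the first bound for $N'$
gives the second one for $N$.

Let $N$ have non-adjacent terminals and be a parallel composition of $N_1$
and $N_2$. Both parts have non-adjacent terminals, so that
$c(N_i)\le3p(N_i)-2$. Hence $c(N)=c(N_1)+c(N_2)\le3p(N)-4$.

Finally, let $N$ be a series composition of $N_1$ and $N_2$. Their common
vertex has even degree, so $N_1$, $N_2$, and $N$ have the same parity. We
have $c(N)=c(N_1)+c(N_2)-1$ and $p(N)\ge p(N_1)+p(N_2)$. If neither part is
a single edge, then $c(N)\le3p(N)-3$. Otherwise $N$ is odd. If only one
part, say $N_1$, is a single edge, then $c(N)=c(N_2)\le3p(N)-2$. If both
are, then $c(N)=p(N)=1$.
\fin

\begin{proposition}[Even graphs]
Let $G$ be a series-parallel graph whose degrees are positive and even.
Then \eqref{eq:even} holds. If $G$ is $2$-connected, then \eqref{eq:even2}
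holds as well.
\end{proposition}

\paragraph{Proof.} Suppose first that $G$ is 2-connected. For a triangle,
\eqref{eq:even2} is clear. Otherwise delete a vertex of degree~2. We get an
odd network, different from a single edge, with $c=(m-2)-(n-3)$ and
$p\le n_2-1$. Lemma~\ref{lem:network} gives $m-n+1\le3n_2-5$, which is
\eqref{eq:even2}. Adding the inequality $m\le2n-3$ we obtain \eqref{eq:even}.

If $G$ is not 2-connected, it is the union of two smaller graphs without
isolated vertices having at most one vertex in common. This vertex has even
degree in each of them, because all the other vertices do. Together the two
graphs have at most $n+1$ vertices, and at most $n_2+2$ vertices of
degree~2. By induction,
$$
2m\,\le\,3\,\bigl((n+1)+(n_2+2)-6\bigr)\,=\,3\,(n+n_2-3).
$$
\fin

\subsection{Existence}

Define the {\em slack}\/ of a list as $s=2n-3-m$. Deleting an entry 2
decreases the slack by~1, while deleting an entry 4 does not change it. For
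an even list put
$$
t\,=\,n-n_2,\qquad h\,=\,\sum_{d_i\ge4}\frac{d_i-4}{2}\,.
$$
Then $m=n_2+2t+h$, and therefore
\begin{equation}\label{eq:param}
n_2\,=\,h+s+3,\qquad m-n\,=\,t+h .
\end{equation}
Substituting, we bring both inequalities for even lists to the form
\begin{equation}\label{eq:kappa}
t\,\le\,2h+\kappa s+3,
\end{equation}
where $\kappa=4$ for \eqref{eq:even} and $\kappa=3$ for \eqref{eq:even2}.
The two values of $\kappa$ correspond to two operations.

\begin{lemma}[Inserting fours]\label{lem:insert}
Let a list containing a $2$ be realized by a series-parallel graph $G$, and
let $j\in\{3,4\}$. Then the list obtained by adding one $2$ and $j$ fours
also has a series-parallel realization. For $j=3$ it can be taken
$2$-connected if $G$ is.
\end{lemma}

\paragraph{Proof.} Let $Y$ consist of a triangle $uvw$, a vertex adjacent to
$u$ and $w$, and a vertex adjacent to $v$ and $w$. Its degrees are
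$4,3,3,2,2$, the vertices of degree~3 being $u$ and $v$. Take a vertex $z$
of degree~2 in $G$, with neighbors $z'$ and $z''$.

For $j=3$, delete $z$ and attach $Y$ by the edges $z'u$ and $vz''$. For
$j=4$, keep $z$ and attach $Y$ by the edges $zu$ and $zv$. The degrees
change as required, and both graphs are series-parallel by
Proposition~\ref{prop:basic}. The first operation amounts to a subdivision
followed by three additions of a vertex with two neighbors, so it preserves
2-connectivity.
\fin

\paragraph{Proof of Theorem \ref{th:main}.} Only sufficiency is left. We
prove both statements by induction on $s$, referring to them as the cases
$\kappa=4$ and $\kappa=3$. For $s=0$ both sets of conditions become those of
Theorem~\ref{th:bose}, and 2-trees are 2-connected. Let $s\ge1$. Three kinds
of lists are realized directly.

\begin{enumerate}
\item {\em $n_2=2$.} The $n-2$ numbers $d_i-2$, $i\le n-2$, are positive and
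have the sum $2(n-2)-2-2s$. Realize them by Lemma~\ref{lem:forest}. A union
of caterpillars can be drawn without crossings so that its vertices lie on
two parallel lines and every edge goes from one line to the other. Join the
consecutive vertices on each line. Add a vertex adjacent to the first vertex
of each line, and another one adjacent to the last vertex of each line. Each
old degree grows by~2, and we get a 2-connected outerplanar realization
of~$D$.

\item {\em $d_1=n-1$.} This can happen only for $\kappa=4$, since (b$'$)
reads $d_1\le n-1-s$. The $n-1$ numbers $d_i-1$, $i\ge2$, have the sum
$2(n-1)-2-2s$. Realize them by a forest and add a vertex adjacent to all
its vertices. The result has no $K_4$ minor, since a forest has no $K_3$
minor.

\item {\em $D=(d^4,2^{2d-4})$, $d\ge4$.} Take a 4-cycle, choose two opposite
edges, and add $d-2$ paths of length~2 in parallel to each of them. This
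graph is 2-connected and series-parallel.
\end{enumerate}

Suppose that $D$ is of none of these kinds, and delete one 2 from it. The
new list $D'$ has slack $s-1$. It satisfies (a), because the kinds 1 and 3
are excluded. It satisfies (b), because the kind 2 is excluded, and
condition (b$'$) is not affected by the deletion. If $D'$ is not even, or
if it satisfies \eqref{eq:kappa}, we realize it by induction and subdivide
an edge.

We may therefore assume that $D$ is even and that
\begin{equation}\label{eq:window}
2h+\kappa(s-1)+4\,\le\,t\,\le\,2h+\kappa s+3 .
\end{equation}
At most $h$ entries exceed~4, so $D$ contains at least $t-h\ge h+4$ fours.
Put $j=4$ if $\kappa=4$ and the right inequality in \eqref{eq:window} is an
equality; otherwise put $j=3$. Let $D''$ be obtained from $D$ by deleting
one 2 and $j$ fours. Its parameters are $s-1$, $h$, and $t''=t-j$. We check
that it satisfies the conditions of the theorem.
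\begin{itemize}
\item By the choice of $j$ we have $t''\le2h+\kappa(s-1)+3$, which is
\eqref{eq:kappa} for $D''$.
\item By \eqref{eq:param}, $D''$ contains $h+s+2\ge3$ twos. It contains at
least $h$ fours, whereas an even exceptional list has $h>0$ and contains no
fours. Thus (a) holds.
\item The entries of $D''$ do not exceed $2h+4$. By \eqref{eq:param},
condition (b$'$), and with it (b), follows from $t''\ge h+2$. For $j=4$ we
have $t''\ge2h+3$. For $j=3$ we have $t''\ge2h+\kappa(s-1)+1$, so that
$t''\ge h+2$ unless $h=0$, $s=1$, and $t=4$. But then $D=(4^4,2^4)$ is of
the kind~3.
\end{itemize}
We realize $D''$ by induction and apply Lemma~\ref{lem:insert}.
\fin

\subsection{Vertices of degree 1}

\paragraph{Proof of Theorem \ref{th:leaves}.} The list $D$ has a
series-parallel realization if and only if there is a series-parallel graph
$H$ on $k$ vertices, possibly with isolated ones, whose degrees $f_i$ satisfy
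\begin{equation}\label{eq:core}
f_i\le d_i\quad(1\le i\le k),\qquad f_1+\ldots+f_k\ge q .
\end{equation}
Indeed, deleting the vertices of degree~1 from a realization gives such a
graph. Conversely, given $H$, attach $d_i-f_i$ leaves to its $i$th vertex.
This uses at most $\ell$ leaves. The unused ones are even in number and form
isolated edges. For $k\le2$ the best choice of $H$ is the complete graph,
which proves the first statement.

Let $k\ge3$, and let $H$ be as above. We may assume that
$f_1\ge\ldots\ge f_k$. By Proposition~\ref{prop:basic}, the sum of the
$f_i$ is at most $4k-6$, and $f_i\le d^*_i$, where $d_i^*$ are the entries of
$D^*$. Hence $q\le4k-6$ and $q\le q^*$. If $q=q^*$, then $H$ realizes $D^*$.
This proves necessity.

If $q=q^*$, sufficiency follows from Theorem~\ref{th:main}. Let $q<q^*$. If
$q\le2k$, take a cycle for $H$. Otherwise choose integers $f_i$ with
$2\le f_i\le d_i^*$ and with the sum $q$. Any such list has non-negative
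slack, contains two 2's, and satisfies (b). If it is not realizable, then it
is either exceptional, or even and in violation of \eqref{eq:kappa}. In both
cases it has at least four entries greater than~2.

Choose $i$ with $f_i<d_i^*$, and $j\ne i$ with $f_j>2$. Increase $f_i$ by~1
and decrease $f_j$ by~1. If the old list was even, the new one has exactly
two odd entries. If it was exceptional, the new one contains both $d$ and
$d-1$. In either case the new list is neither even nor exceptional, and
Theorem~\ref{th:main} provides $H$.
\fin

\section{Weighted forests with few edges}
\label{sec:forests}

We turn to the hardness results. Lists are given entry by entry, so the
size of the input is at least the number of vertices. Both reductions start
from the following theorem.

\begin{theorem}[Target sums; Hulett, Will, and Woeginger \cite{HWW}]
\label{th:hww}
Let $(a_i)$, $(b_i)$, $(c_i)$ be three lists of the same length, each
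consisting of distinct positive integers written in unary, with
$\sum a_i+\sum b_i=\sum c_i$. It is NP-hard to decide whether the first two
lists can be reordered so that $a_i+b_i=c_i$ for all~$i$.
\end{theorem}

\begin{construction}[Prepared instance]\label{con:instance}
Number the entries of the given lists by $i=2,\ldots,r$, and let $L$ be one
more than twice the largest entry. Add $L$ to every $a_i$, add $3L$ to every
$b_i$, and add $4L$ to every $c_i$. Then put $a_1=10L$, $b_1=20L$, $c_1=30L$.
We obtain a set $X$ of $3r$ distinct positive integers. The instance is
{\em solvable}\/ if $a_2,\ldots,a_r$ and $b_2,\ldots,b_r$ can be reordered so
that $a_i+b_i=c_i$ for all~$i$.

Consider a relation $x+y=z$ between distinct elements of $X$. The numbers
with indices $i\ge2$ are less than $5L$, so a relation involving one of
$a_1,b_1,c_1$ involves all three of them. Any other relation has the form
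$a_i+b_j=c_l$, since $1+3=4$ is the only way to write one of the numbers
$1,3,4$ as a sum of two such numbers. Thus the instance is solvable whenever
$X$ splits into triples of the form $\{x,y,x+y\}$.
\end{construction}

The link between such triples and weighted graphs with few edges is also
due to \cite{HWW}, where the number of distinct edges of a multigraph with
given degrees is minimized. We need a version that tolerates small errors
and additional vertices.

\begin{lemma}[Few edges]\label{lem:few}
Let $W$ be a weighted graph with at most $2r$ edges. Let $3r$ of its vertices
be labeled bijectively by the elements of $X$, and all the others by\/~$0$;
denote the label of $v$ by $x_v$. Suppose that, for some $M>0$,
$$
\sum_v\,\bigl|\deg_Wv-Mx_v\bigr|\,<\,M .
$$
Then the instance is solvable.
\end{lemma}

\paragraph{Proof.} Discard the components in which all labels are zero. At
least $3r$ vertices and at most $2r$ edges remain, so at least $r$ of the
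remaining components are trees.

Color one of these trees in black and white. The degrees of the two colors
have equal sums. Hence the sums of the black and of the white labels differ
by less than~1, and so they coincide. The non-zero labels are distinct and
positive, so the tree contains at least three of them.

There are only $3r$ non-zero labels. Therefore there are exactly $r$ trees,
each with exactly three such labels, one of which is the sum of the two
others.
\fin

In the next two sections $M$ is an integer of order $r$, and
$$
N\,=\,M\,(c_1+\ldots+c_r)\,=\,\frac M2\sum_{x\in X}x .
$$
The number $N$ is bounded by a polynomial in the size of the instance.

\section{Bipartite series-parallel graphs}
\label{sec:bip}

\begin{theorem}[Hardness at treewidth 2]\label{th:bip}
Each of the following problems is NP-complete:
\begin{itemize}
\item[\rm 1.] Is a given list realized by a bipartite series-parallel graph?
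\item[\rm 2.] Are two given lists the degree lists of the two sides of such a
graph?
\item[\rm 3.] Is a given list realized by a triangle-free series-parallel
graph?
\end{itemize}
\end{theorem}

\begin{construction}[The two lists]
Take a prepared instance and put $M=24r$. Take vertices $A_i,B_i,C_i$ with
the labels $a_i,b_i,c_i$. They are white for $i=1$ and black for $i\ge2$.
Draw the {\em light edges}
$$
C_1A_i,\quad C_1B_i,\quad C_1C_i,\quad A_1C_i\quad(2\le i\le r),
\qquad\mbox{and}\qquad B_1C_2 .
$$
There are $4r-3$ of them. Let $\rho_v$ be the number of light edges at~$v$.
Give $v$ the degree $Mx_v+\rho_v$. Add $Mc_1$ black entries equal to~2, and
$N-Mc_1$ white entries equal to~2. We get a black list and a white list;
denote their union by~$D$. Since $\rho_{A_i}=\rho_{B_i}=1$ for $i\ge2$, the
lists do not change when $a_2,\ldots,a_r$ or $b_2,\ldots,b_r$ are reordered.
\end{construction}

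\paragraph{Proof of Theorem \ref{th:bip}.} The problems belong to NP, a
realization being a certificate. It suffices to show that a solvable
instance gives a bipartite series-parallel realization with the prescribed
sides, and that any triangle-free series-parallel realization of $D$ makes
the instance solvable.

Let $a_i+b_i=c_i$ for all $i$. Add to the light edges the edges $A_iC_i$ of
weight $Ma_i$ and $B_iC_i$ of weight $Mb_i$, for $1\le i\le r$. The result is
a 2-tree. Indeed, for $i\ge2$ the vertex $C_i$ is attached to the edge
$A_1C_1$, and then $A_i$ and $B_i$ to the edge $C_1C_i$; at the end $B_1$ is
attached to $C_1C_2$. Replace each edge of weight $w$ by $w$ paths of
length~2, leaving the light edges as they are. The graph remains
series-parallel. The ends of a weighted edge have the same color, and we
give the new vertices the opposite one. This is the required realization.

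Conversely, let $G$ be a triangle-free series-parallel realization of $D$.
Let $K$ be the set of its $3r$ vertices of degree greater than~2. Call a
{\em thread}\/ a path, possibly closed, with its ends in $K$ and its inner
vertices outside $K$. Let $e_1$, $e_2$, $e_3$ be the numbers of threads of
length 1, of length 2, and of length at least~3. Counting the degrees in
$K$, and then the vertices outside $K$, we find
$$
e_1+e_2+e_3\,=\,N+4r-3,\qquad e_2+2e_3\,\le\,N .
$$
Hence $e_1\ge4r-3+e_3$.

Let $W$ be the weighted graph on $K$ in which the weight of $uv$ is the
number of threads of length~2 between $u$ and $v$. Let $g$ be its number of
edges. As $G$ has no triangles, no edge of $W$ is an edge of $G$. The edges
of $W$ and the threads of length~1 together form a minor of $G$ on $3r$
vertices, so that $e_1+g\le6r-3$. Therefore
$$
g+e_3\,\le\,2r .
$$
In particular, $e_1+e_3<8r$. Since $Mx_v=\deg_Gv-\rho_v$, we obtain
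$$
\sum_{v\in K}\bigl|\deg_Wv-Mx_v\bigr|\,\le\,2\,(e_1+e_3)+2\,(4r-3)\,<\,24r\,=\,M,
$$
and Lemma~\ref{lem:few} applies.
\fin

\section{Stacked triangulations}
\label{sec:stacked}

A {\em triangulation}\/ is a planar graph with $n\ge3$ vertices and $3n-6$
edges, drawn on the sphere. It has $2n-4$ faces, all of them triangles. To
{\em fill}\/ a face is to put in it a new vertex joined to its three corners.
A triangulation is {\em stacked}\/ if it is obtained from a triangle by
repeated fillings. Such graphs, also known as planar 3-trees, have treewidth
at most~3.

\begin{theorem}[Hardness at treewidth 3]\label{th:stacked}
Let $\cal C$ be a class of planar graphs containing all stacked
triangulations. It is NP-hard to decide whether a given list is realized by
a graph of~$\cal C$.
\end{theorem}

Together with Theorem~\ref{th:leaves} and the case of forests, this gives
the following.

\begin{corollary}[Dichotomy]
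For a fixed $w$, realizability by a planar graph of treewidth at most $w$ can
be decided in linear time if $w\le2$, and is NP-complete if $w\ge3$.
\end{corollary}

\subsection{How degrees can prescribe matchings}

We use the following elementary fact. In a triangulation with at least five
vertices, no two vertices of degree~3 are adjacent. Deleting any set of such
vertices leaves a triangulation, from which the original one is recovered by
filling distinct faces.

\begin{definition}[Scheme]
A {\em scheme}\/ consists of a set $V$ of $\nu\ge5$ vertices, of integers
$d_v\ge3$, $v\in V$, with the sum $6\nu-12$, and of several {\em marked}\/
subsets of $V$ of even size. Its {\em solution}\/ is a triangulation on $V$
with the degrees $d_v$ in which every marked subset induces a graph having a
perfect matching.
\end{definition}

The next lemma uses the classical operation of filling all the faces, the
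Kleetope of \cite{Grunbaum}. The parity of the degrees serves to record a
few faces left unfilled.

\begin{lemma}[Removing a marked set]\label{lem:marks}
Given a scheme and one of its marked sets $A$, one can construct in
polynomial time a scheme with fewer than $9\nu$ vertices and with one marked
set less, such that:
\begin{itemize}
\item if the old scheme has a stacked solution, then so has the new one;
\item if the new scheme has a solution, then so has the old one.
\end{itemize}
\end{lemma}

\paragraph{Proof.} Let $|A|=2a$. Add to $V$ a set $Z$ of $2\nu-4$ vertices,
with a subset $Z_0$ of size $a$, and a set $Y$ of $6\nu-12-a$ vertices.
Prescribe the degrees
$$
4d_v\ \mbox{ on }V\setminus A,\qquad 4d_v-1\ \mbox{ on }A,\qquad
6\ \mbox{ on }Z\setminus Z_0,\qquad 5\ \mbox{ on }Z_0,\qquad
3\ \mbox{ on }Y .
$$
There are $9\nu-16-a$ vertices, and the degrees add up to $54\nu-108-6a$, as
they should. Keep all the marked sets except $A$.

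Let $T$ be a solution of the old scheme. Fill all its faces by the vertices
of $Z$. For each edge $uv$ of a perfect matching of $A$, choose one of the
two new faces $uvz$. These $a$ faces have no common vertices, since a face
of $T$ cannot contain two disjoint edges. Name the vertices of $Z$ so that
those in the chosen faces form $Z_0$, and fill all the other faces by the
vertices of $Y$. We get a solution of the new scheme, which is stacked if
$T$ is.

Conversely, let $T''$ be a solution of the new scheme. The triangulation
$T'=T''-Y$ has $6\nu-12$ faces, so exactly $a$ of them are not filled in
$T''$. If $\varepsilon_v$ is the number of unfilled faces at $v$, then
$$
\deg_{T''}v\,=\,2\deg_{T'}v-\varepsilon_v,\qquad \sum_v\varepsilon_v\,=\,3a .
$$
The $3a$ vertices of $A\cup Z_0$ have odd degree in $T''$. Hence
$\varepsilon_v=1$ on this set and $\varepsilon_v=0$ elsewhere. It follows
that the degrees in $T'$ are $2d_v$ on $V$ and 3 on $Z$.

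Thus $T=T'-Z$ is a triangulation on $V$. All its $2\nu-4$ faces are filled in
$T'$, so its degrees are $d_v$. Every face of $T'$ has one corner in $Z$ and
two adjacent corners in $V$. The $a$ unfilled faces therefore give a perfect
matching of $A$. The matchings of the other marked sets lie in $T$, because
$T$ is the subgraph of $T''$ induced by $V$.
\fin

\subsection{A scheme with at most thirty marked sets}

\begin{construction}[Skeleton]
Take a prepared instance and put $k=4r+8$, $M=24k$. Let $S$ be the graph on
$K=\{1,\ldots,k\}$ in which distinct $i,j$ are adjacent when $|i-j|\le3$. It
is a stacked triangulation: the vertex $i+3$ fills the face $\{i,i+1,i+2\}$.
Its faces are the two {\em end faces}\/ $\{1,2,3\}$ and $\{k-2,k-1,k\}$, and
$$
F_i=\{i,i+1,i+3\},\qquad F'_i=\{i,i+2,i+3\}\qquad(1\le i\le k-3).
$$
For $1\le j\le r$, give the vertices $4j+1$, $4j+2$, $4j+3$ the labels $c_j$,
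$a_j$, $b_j$, and call the faces $F_{4j+1}$ and $F'_{4j+1}$ {\em active}. All
the other vertices get the label~0, and all the other faces are
{\em passive}.

Divide the passive faces into ten {\em families}. Each end face is a family.
For each residue modulo~4, the passive faces $F_i$ with $i$ of this residue
form a family, and so do the passive faces $F'_i$. The faces of one family
have no common vertices.
\end{construction}

\begin{construction}[The scheme]\label{con:scheme}
The vertices and their degrees are as follows:
\begin{itemize}
\item the vertices $v\in K$, of degree $2\deg_Sv+Mx_v$;
\item a vertex $z_F$ of degree 3 for each passive face $F$;
\item $2r$ further vertices of degree~3, and $N$ vertices of degree~4.
\end{itemize}
There are $\nu=3k-4+N$ vertices. The degrees in $K$ add up to $12k-24+2N$,
and all the degrees add up to $6\nu-12$.

For a family $\cal F$, let $Z_{\cal F}=\{z_F:F\in{\cal F}\}$. Let
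$K^1_{\cal F}$, $K^2_{\cal F}$, $K^3_{\cal F}$ be the sets of the smallest,
of the middle, and of the largest vertices of its faces. These four sets are
disjoint and have the same size. We mark the three sets
$Z_{\cal F}\cup K^\delta_{\cal F}$, $\delta=1,2,3$.
\end{construction}

\begin{remark}[Independence of the order]\label{rem:order}
The vertices $4j+2$, $1\le j\le r$, all have degree~6 in $S$, and each set
$K^\delta_{\cal F}$ contains either all of them or none. Indeed, the end
faces and the passive faces with $i\equiv1\pmod 4$ involve only the first
four and the last four vertices. For the other families, the part of
$K^\delta_{\cal F}$ in the interval $[4,k-3]$ is a full residue class of this
interval. The same is true of the vertices $4j+3$. Hence reordering the
$a_j$ or the $b_j$ only renames the vertices of the scheme.
\end{remark}

\begin{proposition}[Solutions of the scheme]\label{prop:scheme}
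If the instance is solvable, the scheme has a stacked solution. If the scheme
has a solution, the instance is solvable.
\end{proposition}

\paragraph{Proof.} For the first statement we may assume, by
Remark~\ref{rem:order}, that $a_j+b_j=c_j$ for all~$j$. Fill every face of
$S$, using $z_F$ for a passive face $F$. This provides all the matchings.
In the active face $F_{4j+1}$ insert $Ma_j$ more vertices, one after another.
Each of them fills the face formed by $4j+1$, $4j+2$, and the vertex inserted
just before it. The face $F_{4j+1}$ then contains $Ma_j$ vertices of degree~4
and one of degree~3. Do the same in $F'_{4j+1}$, with $Mb_j$ vertices
adjacent to $4j+1$ and $4j+3$. We get a stacked solution.

Now let $T$ be any solution. Let $e$ be the number of its edges inside $K$,
and $e'$ the number of edges with exactly one end in $K$. Planarity gives
$e\le3k-6$ and, the second set of edges being bipartite, $e'\le2\nu-4$. This
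is the classical bound on partial sums of degrees in a planar graph; see
\cite{Bowen,Chvatal}. Here it is attained:
$$
2e+e'\,=\,12k-24+2N\,=\,2\,(3k-6)+(2\nu-4).
$$
Therefore $K$ induces a triangulation $S'$, and $e'=2(\nu-k)+(2k-4)$.

A vertex outside $K$ lies in a face of $S'$ and has at most three neighbors
in $K$. In each of the $2k-4$ faces at most one vertex has three. The value
of $e'$ shows that each face contains exactly one such vertex, which we call
its {\em center}, and that every other vertex outside $K$ has exactly two
neighbors in~$K$.

A center $z$ divides its face into three triangles. If one of them, $uvz$,
has vertices inside, then all these vertices are adjacent to $u$ and $v$.
Moreover, $z$ has a neighbor among them, since otherwise $uvz$ would be a
face of $T$. The degree of $z$ is at most~4. Hence at most one of the three
triangles has vertices inside, and none has if the degree of $z$ is~3.

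No two vertices of $Z_{\cal F}$ are adjacent, as they have degree~3. Thus the
marked sets force each $z_F$ to have a neighbor in each of the three disjoint
sets $K^\delta_{\cal F}$. So the $2k-4-2r$ vertices $z_F$ are centers of
degree~3, and at most $2r$ faces of $S'$ contain anything besides their
center.

Let $W$ be the weighted graph on $K$ in which the weight of $uv$ is the
number of vertices outside $K$ whose neighbors in $K$ are exactly $u$ and
$v$. We have just seen that $W$ has at most $2r$ edges. For $v\in K$,
$$
2\deg_Sv+Mx_v\,=\,\deg_Tv\,=\,2\deg_{S'}v+\deg_Wv .
$$
The degrees of $S$, like those of $S'$, add up to $6k-12$. Hence
$$
\sum_{v\in K}\bigl|\deg_Wv-Mx_v\bigr|\,\le\,4\,(6k-12)\,<\,M,
$$
and Lemma~\ref{lem:few} applies.
\fin

\paragraph{Proof of Theorem \ref{th:stacked}.} Apply Lemma~\ref{lem:marks} to
the scheme of Construction~\ref{con:scheme} until no marked sets are left.
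This takes at most thirty steps, so the number of vertices is multiplied by
a bounded factor. We obtain, in polynomial time, a list of some length $n$
with the sum $6n-12$.

If the instance is solvable, this list is realized by a stacked
triangulation, which belongs to $\cal C$. Conversely, a realization in
$\cal C$ is planar and has $3n-6$ edges, so it is a triangulation. By
Lemma~\ref{lem:marks} and Proposition~\ref{prop:scheme}, the instance is
then solvable. It remains to use Theorem~\ref{th:hww}.
\fin

\section{Further questions}
\label{sec:further}

\paragraph{Bipartite planar graphs.} Which pairs of lists are realized by
bipartite planar graphs? The case of two constant lists is settled in
\cite{AN}. The proof of Theorem~\ref{th:bip} does not extend to this class.
On $k$ vertices a planar graph may have $3k-6$ edges, and at most $2k-4$ of
them can be threads of length~1. The count thus leaves room for $k-2$
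weighted edges, and forces only two trees. We do not know the complexity of
this problem.

\paragraph{Bipartite outerplanar graphs.} In an outerplanar graph two
vertices have at most two common neighbors, so large weights are not
available. This class lies between the bipartite cacti of \cite{Cactus} and
the class of Theorem~\ref{th:bip}. Is there an explicit criterion for it?

\paragraph{Graphs without a $K_5$ minor.} Here any number of vertices of
degree~3 may be attached to the same triangle, and the proof of
Lemma~\ref{lem:marks} breaks down. It is conceivable that degree lists are
easier to recognize for this class than for the smaller class of planar
graphs.

\end{document}
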